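\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mS}{\mathbf{\Sigma}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\nB}[1]{\|#1\|_{\mB}}
\newcommand{\nE}[1]{\|#1\|_{2}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\nvar}{v}

\title{A Short Analysis of Eigenvector Computation via\\ Shift-and-Invert Preconditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
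\maketitle

\begin{abstract}
We give a short, self-contained proof of the main results of Garber, Hazan, Jin, Kakade, Musco, Netrapalli and Sidford (2016). Given a suitable shift, the shifted-and-inverted power method finds a unit vector $y$ with $y^\top\mS y\ge(1-\epsilon)\lambda_1(\mS)$ at the following cost:
\begin{itemize}
\item \textbf{Offline Eigenvector Estimation:} For $\mS=\mA^\top\mA$ with $\mA\in\R^{n\times d}$, it succeeds from a random start with probability $1-O(d^{-10})$ in time
$O\big(\big[\nnz(\mA)+\frac{d\sr(\mA)}{\gap^2}\big]\cdot\big[\log^2 d+\log\frac1\epsilon\big]\big)$,
where $\sr(\mA)$ is the stable rank and $\gap$ the relative eigengap. This is the original bound with $\log^2(d/\gap)$ reduced to $\log^2 d$. The accelerated bound follows as well.
\item \textbf{Online Eigenvector Estimation:} For $\mS=\E_{a\sim\dist}[aa^\top]$, it refines a warm start using $O\big(\frac{\nvar(\dist)}{\gap\cdot\epsilon}\big)$ samples, where $\nvar(\dist)$ is a variance parameter.
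\end{itemize}
The original proof controls a ratio of two random quantities, and protects its denominator with a separate burn-in analysis and a test that rejects bad updates. We rescale the iterates so that the numerator and the drift of the denominator obey linear bounds in expectation from the first step on. The test is then unnecessary, and convergence follows from a geometric series and Markov's inequality.
\end{abstract}

\section{Introduction}

Computing the top eigenvector of $\mS=\mA^\top\mA$ is the basic step of principal component analysis and of many spectral algorithms. The power and Lanczos methods solve this problem with a number of passes over $\mA$ that is polynomial in $1/\gap$. Garber et al.~\cite{GHJ} showed that this dependence can be separated from the input size. Their algorithm runs the power method on $\mB^{-1}$, where $\mB=\lambda\mI-\mS$ and $\lambda$ lies just above the top eigenvalue $\lambda_1$. It applies $\mB^{-1}$ approximately with the stochastic variance reduced gradient (SVRG) method of \cite{JZ}.

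In this paper we give a simpler proof of their main theorem \cite[Theorem 16]{GHJ}. The delicate feature of that theorem is its \emph{additive} $\log(1/\epsilon)$ term. To obtain it, all but the first few linear systems may be solved only to constant relative accuracy in expectation. Any one of these solves may be poor with constant probability, and yet the whole run must succeed with probability $1-O(d^{-10})$.

\subsection{Our Approach}

Write an iterate as $\alpha v_1+w$, where $v_1$ is the top eigenvector and $w\perp v_1$. The analysis in \cite{GHJ} follows a potential proportional to $\nB{w}/|\alpha|$. Such a ratio fits badly with a guarantee in expectation: a rare bad solve can make $\alpha$ vanish, and the expected potential is then infinite. For this reason \cite{GHJ} tests the norm and Rayleigh quotient of each update against an estimate of $\lambda_1$, and conditions on the test being passed. The test needs a warm start, so a second convergence proof is given for the burn-in.

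We form the ratio only once, after the last step. For the analysis, we scale the iterates so that an exact step leaves $\alpha$ unchanged. With the starting point of \cite{GHJ}, the initial error of each linear system is at most $\nB{w}$, however small $\alpha$ is. So a solve of constant relative accuracy halves $\E\nB{w}$, with no condition on the iterate. The expected solver errors therefore decay geometrically, and their sum bounds the expected movement of $\alpha$. Solving the first $O(\log d)$ systems accurately makes this sum polynomially small. Hence $\alpha$ stays near its Gaussian starting value while $w$ tends to zero.

\subsection{Our Results}

Theorem~\ref{thm:framework} shows that $O(\log^2 d+\log(1/\epsilon))$ calls to any solver that halves its error in expectation give an $\epsilon$ approximate top eigenvector with probability $1-O(d^{-10})$. With SVRG as the solver we obtain Theorem~\ref{thm:offline}, which contains \cite[Theorem 16]{GHJ}. Its complete proof consists of Section~\ref{sec:framework}, Lemma~\ref{lem:svrg} and a count of operations.

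The same argument gives the two companion results. Theorem~\ref{thm:accelerated} contains the accelerated bound \cite[Theorem 17]{GHJ}, and Theorem~\ref{thm:online} contains the online bound \cite[Theorem 25]{GHJ}, now without any estimation of Rayleigh quotients. We prove all solver guarantees directly. The only outside facts used are elementary probability and standard properties of Chebyshev polynomials.

As in those three theorems, the shift $\lambda$ is given. We do not revisit the separate results of \cite{GHJ} on finding the shift, on lower bounds, or on gap-free runtimes.

\subsection{Previous Work}

\subsubsection*{Offline Eigenvector Computation}

The algorithm we analyze is that of \cite{GHJ} with the test removed. We also take from that paper the use of the $\mB$ norm, the two levels of solver accuracy, the row sampling distribution, and the first bound in Lemma~\ref{lem:start}. The proof of Lemma~\ref{lem:svrg} is the telescoping argument of \cite{JZ,GHJ}, specialized to quadratics. Our contribution is the proof of Theorem~\ref{thm:framework}. Together with Lemma~\ref{lem:start}, it replaces the eight statements of \cite[Section 3]{GHJ}.

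Other analyses of the inexact method fall into two main groups (Table~\ref{tab:compare}). Garber and Hazan \cite{GH} and Allen-Zhu and Li \cite{AL} compare unnormalized inexact iterates with exact ones. This requires every solve to have an accuracy depending on $\epsilon$, which loses the additive $\log(1/\epsilon)$. Ge et al.~\cite{GJK}, for generalized eigenvectors, and Wang et al.~\cite{WWGS} use warm-started solves and follow an angle, in the manner of \cite{HP}. They assume that every solve meets its tolerance. Enforcing this for SVRG by Markov's inequality and a union bound multiplies the $\log(1/\epsilon)$ term by at least $\log d$. Xu \cite{Xu} studies the method as a form of Riemannian gradient descent.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Analysis} & \textbf{Quantity followed} & \textbf{Error allowed in late solves} & \textbf{Rejection test}\\
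\hline
\cite{GH,AL} & distance to exact iterate & depends on $\epsilon$, in every solve & no\\
\hline
\cite{GJK,WWGS} & angle to $v_1$ & relative, in every solve & no\\
\hline
\cite{GHJ} & angle to $v_1$ & constant relative, in expectation & yes\\
\hline
\textbf{Theorem~\ref{thm:framework}} & $\alpha$ and $w$ separately & constant relative, in expectation & no\\
\hline
\end{tabular}
\caption{Analyses of the power method with inexact linear system solves.}
\label{tab:compare}
\end{table}

The ideas in our argument have precedents. Treating summable errors as a perturbation of the limit of the power method is classical in the deterministic setting; see Stewart \cite{St03}, and Golub and Ye \cite{GY} for inverse iteration. Stewart \cite{St07} describes an inverse iteration whose solves need only a fixed accuracy. Jain et al.~\cite{JJK} analyze Oja's algorithm by bounding the two components of an unnormalized iterate separately. Our accelerated solver uses the proximal reduction of \cite{FGKSb,LMH} with the regularization chosen in \cite{GHJ}, and its outer loop is the inexact Chebyshev iteration studied by Golub and Overton \cite{GO}.

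\subsubsection*{Online Eigenvector Computation}

The online result of \cite{GHJ} rests on the convergence theorem for streaming SVRG \cite{FGKSa} and on a median-of-means estimator for the rejection test. We use the same solver, and derive its guarantee from Lemma~\ref{lem:svrg} by regarding the sampled gradient as a perturbed right-hand side. For streaming results that need no warm start, see \cite{JJK}.

\subsection{Paper Organization}
\begin{description}
\item[Section \ref{sec:prelims}] Fix the notation, the two problems and their parameters.
\item[Section \ref{sec:framework}] Prove convergence of the power method with a black-box solver.
\item[Section \ref{sec:offline}] Analyze the two offline solvers and deduce the runtime bounds.
\item[Section \ref{sec:online}] Analyze the streaming solver and deduce the sample bound.
\end{description}

\section{Preliminaries}\label{sec:prelims}

Matrices are written in bold, and $\preceq$ is the semidefinite order. For positive definite $\mB$ let $\nB{x}=\sqrt{x^\top\mB x}$. If $\mM$ is symmetric and commutes with $\mB$, then $\nB{\mM x}\le\nE{\mM}\nB{x}$.

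In both problems below, $\mS$ is a $d\times d$ positive semidefinite matrix with $d\ge2$, and we seek a unit vector $y$ with $y^\top\mS y\ge(1-\epsilon)\lambda_1$. Here $\lambda_1>\lambda_2\ge\dots\ge\lambda_d$ are the eigenvalues of $\mS$. In both problems we can draw independent copies of a random symmetric matrix $\mX$, and apply each to a vector in $O(d)$ time, where
\begin{equation}\label{eq:X}
\E\,\mX=\mS,\qquad \E\,\mX^2\preceq V\mI .
\end{equation}
Since $0\preceq\E(\mX-\mS)^2=\E\,\mX^2-\mS^2$, we have $\E(\mX-\mS)^2\preceq V\mI$ and $V\ge\lambda_1^2$.

\subsection{The Offline Problem}

Here $\mS=\mA^\top\mA$, where $\mA$ has rows $a_1,\dots,a_n$ and $\nnz(\mA)$ nonzero entries. As usual, zero rows and columns are discarded, so $n,d\le\nnz(\mA)$. The stable rank is $\sr(\mA)=\|\mA\|_F^2/\lambda_1\le d$. We draw $i$ with probability $\nE{a_i}^2/\|\mA\|_F^2$, using an alias table built in $O(\nnz(\mA))$ time, and set $\mX=\|\mA\|_F^2\,a_ia_i^\top/\nE{a_i}^2$. Then $\E\,\mX=\mS$ and $\mX^2=\|\mA\|_F^2\,\mX$, so \eqref{eq:X} holds with $V=\lambda_1^2\sr(\mA)$.

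\subsection{The Statistical Problem}

Here $\mS=\E_{a\sim\dist}[aa^\top]$ and we see only independent samples from $\dist$. We set $\mX=aa^\top$. With $\nvar(\dist)=\nE{\E(aa^\top)^2}/\lambda_1^2$, condition \eqref{eq:X} holds for $V=\lambda_1^2\nvar(\dist)$.

\subsection{Problem Parameters}

Let $v_1$ be a unit top eigenvector, $\mP=\mI-v_1v_1^\top$ and $\gap=(\lambda_1-\lambda_2)/\lambda_1$. For a shift $\lambda>\lambda_1$ put $\mB=\lambda\mI-\mS$ and $\mu=\lambda-\lambda_1$, so that $\mu\mI\preceq\mB\preceq\lambda\mI$. Except in Section~\ref{sec:svrg}, we make the assumption of \cite{GHJ}:
\begin{equation}\label{eq:shift}
\Big(1+\frac{\gap}{150}\Big)\lambda_1\le\lambda\le\Big(1+\frac{\gap}{100}\Big)\lambda_1 .
\end{equation}
As in that paper, step sizes and loop counts are set from $\mu$, $V$ and $\gap$. Estimates within constant factors suffice, from below for $\mu$ and from above for the other two.

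\section{Algorithmic Framework}\label{sec:framework}

Section~\ref{sec:basics} describes one inexact step, Section~\ref{sec:start} bounds the error with which each solve begins, and Section~\ref{sec:approx} proves convergence.

\subsection{Shifted-and-Inverted Power Method Basics}\label{sec:basics}

The method starts from $y_0=x_0/\nE{x_0}$. In step $t=0,1,\dots$ it computes an approximation $\hat y_t$ to $\mB^{-1}y_t$ and sets $y_{t+1}=\hat y_t/\nE{\hat y_t}$. (If $\hat y_t=0$, any unit vector will do.)

Multiplying $\mS$ and $\lambda$ by a positive constant, and dividing all approximate solutions by it, changes neither the $y_t$ nor any relative error. So for the analysis in this section we \emph{choose units in which $\mu=1$}. Then $\mB v_1=v_1$ and $\nE{\cdot}\le\nB{\cdot}$. By \eqref{eq:shift}, all other eigenvalues of $\mB$ exceed $16$, so $\nB{\mB^{-1}w}\le\frac14\nE{w}$ for $w\perp v_1$.

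Undo the normalization by defining $x_{t+1}=\nE{x_t}\,\hat y_t$. Then $x_t=\nE{x_t}\,y_t$ for all $t$, and
\[
x_{t+1}=\mB^{-1}x_t+\xi_t,\qquad\text{where}\quad \xi_t=\nE{x_t}\,(\hat y_t-\mB^{-1}y_t).
\]
Let $\alpha_t=v_1^\top x_t$ and $w_t=\mP x_t$. Applying $v_1^\top$ and $\mP$ to this recurrence gives
\begin{equation}\label{eq:step}
|\alpha_{t+1}-\alpha_t|\le\nB{\xi_t},\qquad
\nB{w_{t+1}}\le\tfrac14\nE{w_t}+\nB{\xi_t}.
\end{equation}
The matrix $\lambda_1\mI-\mS=\mB-\mI$ annihilates $v_1$. So whenever $\alpha_t\ne0$,
\begin{equation}\label{eq:error}
\lambda_1-y_t^\top\mS y_t=\frac{w_t^\top(\mB-\mI)w_t}{\nE{x_t}^2}\le\frac{\nB{w_t}^2}{\alpha_t^2}.
\end{equation}

\subsection{Initializing the Solver}\label{sec:start}

\begin{lemma}[Initial Error]\label{lem:start}
If $\mu=1$, every unit vector $y$ satisfies
\[
\Big\|\frac{y}{y^\top\mB y}-\mB^{-1}y\Big\|_{\mB}\le\min\{\nB{\mP y},\,1\}.
\]
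\end{lemma}

\begin{proof}
The quadratic $\nB{cy-\mB^{-1}y}^2=c^2y^\top\mB y-2c+y^\top\mB^{-1}y$ is smallest at $c=1/(y^\top\mB y)$. At $c=1$ it equals $\nB{(\mI-\mB^{-1})\mP y}^2\le\nB{\mP y}^2$, and at $c=0$ it is at most $1$.
\end{proof}

\subsection{Approximate Power Iteration}\label{sec:approx}

A \emph{halving solver} for $\mB$ is a randomized procedure that, given any $b,z\in\R^d$, returns $z'$ with
\[
\E\nB{z'-\mB^{-1}b}\le\tfrac12\nB{z-\mB^{-1}b}.
\]
Chaining $s$ calls, each with fresh randomness, replaces the factor $\frac12$ by $2^{-s}$.

\begin{theorem}[Approximate Shifted-and-Inverted Power Method]\label{thm:framework}
Assume \eqref{eq:shift}. For $\epsilon\in(0,1)$ and $p\in(0,\frac16)$ set
\[
L=\big\lceil\log_2(\sqrt d/p^2)\big\rceil,\qquad T=L+\lceil\log_4(1/\epsilon)\rceil,\qquad
s_t=\begin{cases}L&\text{if }t<L,\\ 2&\text{if }t\ge L.\end{cases}
\]
Draw $x_0\sim\mathcal N(0,\mI)$. Compute each $\hat y_t$ by chaining $s_t$ calls to a halving solver with $b=y_t$, starting from $y_t/(y_t^\top\mB y_t)$. Then with probability at least $1-6p$,
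\[
y_T^\top\mS y_T\ge(1-\epsilon)\lambda_1\qquad\text{and}\qquad |v_1^\top y_T|\ge1-\epsilon .
\]
The total number of calls is $O(\log^2(d/p)+\log(1/\epsilon))$.
\end{theorem}

\begin{proof}
Let $r_t=\E\min\{\nB{w_t},\nE{x_t}\}$, so that $\E\nE{w_t}\le r_t$. Conditioning on the run before step $t$, the solver guarantee and Lemma~\ref{lem:start} give $\E\nB{\xi_t}\le2^{-s_t}r_t$. Since $s_t\ge2$, the second inequality in \eqref{eq:step} yields
\[
r_{t+1}\le\E\nB{w_{t+1}}\le\tfrac14r_t+\tfrac14r_t=\tfrac12r_t .
\]
As $r_0\le\E\nE{x_0}\le\sqrt d\le2^Lp^2$, we get $r_t\le2^{L-t}p^2$ for all $t$, and $\E\nB{w_T}\le2^{L-T}p^2\le p^2\sqrt\epsilon$. The first inequality in \eqref{eq:step} now gives
\[
\E|\alpha_T-\alpha_0|\le\sum_{t<T}2^{-s_t}r_t\le\sum_{t<L}2^{-t}p^2+\frac14\sum_{t\ge L}2^{L-t}p^2\le3p^2 .
\]
By Markov's inequality, and because $\alpha_0$ is a standard Gaussian and so has density below $\frac12$,
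\[
\Pr\big[\nB{w_T}>p\sqrt\epsilon\,\big]\le p,\qquad
\Pr\big[|\alpha_T-\alpha_0|>p\big]\le3p,\qquad
\Pr\big[|\alpha_0|<2p\big]\le2p .
\]
Outside these three events $|\alpha_T|\ge p$ and $\nB{w_T}^2/\alpha_T^2\le\epsilon$. Then \eqref{eq:error} gives the first claim, since $\lambda_1\ge\mu=1$. The second follows from $1-(v_1^\top y_T)^2=\nE{w_T}^2/\nE{x_T}^2\le\epsilon$. The number of calls is $L^2+2(T-L)$.
\end{proof}

\section{Offline Eigenvector Computation}\label{sec:offline}

It remains to supply a halving solver. Section~\ref{sec:svrg} shows that SVRG is one. Section~\ref{sec:accel}, which is needed only for Theorem~\ref{thm:accelerated}, accelerates it. Section~\ref{sec:results} states the resulting runtimes.

\subsection{SVRG Based Solver}\label{sec:svrg}

In this subsection $\lambda>\lambda_1$ is arbitrary. An \emph{epoch} of SVRG for the system $\mB z=b$ starts at $z_0$, draws independent copies $\mX_k$ of $\mX$, and iterates
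\begin{equation}\label{eq:svrg}
z_{k+1}=z_k-\eta\big[(\lambda\mI-\mX_k)(z_k-z_0)+\mB z_0-b\big].
\end{equation}
It returns $z_J$, where $J$ is uniform on $\{1,\dots,m\}$ and independent of the $\mX_k$.

\begin{lemma}[SVRG Epoch]\label{lem:svrg}
If $0<\eta\le\min\{\frac1\lambda,\frac{\mu}{8V}\}$ and $m\ge\frac{8}{\eta\mu}$, then
$\E\nB{z_J-\mB^{-1}b}^2\le\frac12\nB{z_0-\mB^{-1}b}^2$.
\end{lemma}

\begin{proof}
In terms of $e_k=z_k-\mB^{-1}b$, the update is
\[
e_{k+1}=(\mI-\eta\mB)e_k+\eta(\mX_k-\mS)(e_k-e_0).
\]
Given $e_k$, the second term has mean zero. Since $(\mI-\eta\mB)^2\preceq\mI-\eta\mB$ and $\E(\mX_k-\mS)^2\preceq V\mI$,
\[
\E\nE{e_{k+1}}^2\le\E\nE{e_k}^2-\eta\,\E\nB{e_k}^2+\eta^2V\,\E\nE{e_k-e_0}^2 .
\]
For $k=0$ this gives $\E\nE{e_1}^2\le\nE{e_0}^2\le\nB{e_0}^2/\mu$. In general $\nE{e_k-e_0}^2\le\frac2\mu(\nB{e_k}^2+\nB{e_0}^2)$, so the last term is at most $\frac\eta4(\E\nB{e_k}^2+\nB{e_0}^2)$. Summing over $k=1,\dots,m$,
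\[
\frac{3\eta}4\sum_{k=1}^m\E\nB{e_k}^2\le\Big(\frac1\mu+\frac{m\eta}4\Big)\nB{e_0}^2\le\frac{3m\eta}8\nB{e_0}^2 .\qedhere
\]
\end{proof}

By Jensen's inequality, two epochs form a halving solver. Because $\lambda/\mu\le1+\sqrt V/\mu$, we can take $m=O(1+V/\mu^2)$. An epoch computes $\mB z_0$ once and spends $O(d)$ time per step. So in the offline problem a call to this solver takes time
\begin{equation}\label{eq:cost}
O\big(\nnz(\mA)+dV/\mu^2\big).
\end{equation}
Under \eqref{eq:shift}, the lemma covers the choice $\eta=\mu/(16V)$, $m=\lceil128V/\mu^2\rceil$ made in \cite[Theorem 12]{GHJ}.

\subsection{Accelerated Solver}\label{sec:accel}

The Chebyshev polynomials $\mathsf T_k$ and $\mathsf U_k$ both satisfy $f_{k+1}(x)=2xf_k(x)-f_{k-1}(x)$, with $\mathsf T_0=\mathsf U_0=1$, $\mathsf T_1(x)=x$ and $\mathsf U_1(x)=2x$. We use the standard bounds $|\mathsf T_k|\le1$ and $|\mathsf U_k|\le k+1$ on $[-1,1]$, and $\mathsf T_k(1+h)\ge1+k^2h$ for $h\ge0$.

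\begin{lemma}[Accelerated Halving Solver]\label{lem:accel}
Assume \eqref{eq:shift} and $\nnz(\mA)\le d\sr(\mA)/\gap^2$. There is a halving solver for $\mB$ with running time
$O\big(\frac{\nnz(\mA)^{3/4}(d\sr(\mA))^{1/4}}{\sqrt{\gap}}\log\frac d\gap\big)$.
\end{lemma}

\begin{proof}
Let $\gamma=\sqrt{dV/\nnz(\mA)}$, so that $\gamma\ge\lambda_1\gap\ge\mu$. Set
\[
\mB_\gamma=\mB+\gamma\mI,\qquad \sigma=1+\mu/\gamma\le2,\qquad \mC=\sigma\gamma\mB_\gamma^{-1},\qquad K=\big\lceil2\sqrt{\gamma/\mu}\,\big\rceil .
\]
The matrix $\mC$ commutes with $\mB$, and $\nE{\mC}\le1$. Let $z^*=\mB^{-1}b$ and $\Phi(z)=\mB_\gamma^{-1}(b+\gamma z)$. Then $\sigma(\Phi(z)-z^*)=\mC(z-z^*)$, and
\[
\|z-\Phi(z)\|_{\mB_\gamma}=\|\mB_\gamma^{-1}\mB(z-z^*)\|_{\mB_\gamma}\le\nB{z-z^*}.
\]
Approximate $\Phi(z)$ by chaining $\lceil\log_2(8K^2)\rceil$ calls to the solver of Section~\ref{sec:svrg} with shift $\lambda+\gamma$, starting from $z$. By \eqref{eq:cost} and the choice of $\gamma$, each call takes $O(\nnz(\mA))$ time. Since $\mB\preceq\mB_\gamma$, the result $\widetilde\Phi(z)$ satisfies
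\begin{equation}\label{eq:prox}
\E\nB{\widetilde\Phi(z)-\Phi(z)}\le\nB{z-z^*}/(8K^2).
\end{equation}

Let $\tau_k=\mathsf T_k(\sigma)$. Given $z_0$, the accelerated solver returns $z_K$, where
\[
z_1=\widetilde\Phi(z_0),\qquad \tau_{k+1}z_{k+1}=2\sigma\tau_k\widetilde\Phi(z_k)-\tau_{k-1}z_{k-1}.
\]
Put $u_k=\tau_k(z_k-z^*)$ and $\zeta_k=\sigma\tau_k(\widetilde\Phi(z_k)-\Phi(z_k))$. Then $u_1=\mC u_0+\zeta_0$ and $u_{k+1}=2\mC u_k-u_{k-1}+2\zeta_k$, so for $k\ge1$
\[
u_k=\mathsf T_k(\mC)u_0+\mathsf U_{k-1}(\mC)\zeta_0+2\sum_{j=1}^{k-1}\mathsf U_{k-1-j}(\mC)\zeta_j .
\]
For $k\le K$, the Chebyshev bounds and \eqref{eq:prox} give
\[
\E\nB{u_k}\le\nB{u_0}+2K\sum_{j<k}\E\nB{\zeta_j}\le\nB{u_0}+\frac1{2K}\sum_{j<k}\E\nB{u_j},
\]
and hence $\E\nB{u_k}\le2\nB{u_0}$ by induction. As $\tau_K\ge1+K^2\mu/\gamma\ge4$, this is a halving solver. Its running time is $O(\nnz(\mA)\,K\log K)$. By \eqref{eq:shift}, $\gamma/\mu\le\frac{150}{\gap}\sqrt{d\sr(\mA)/\nnz(\mA)}\le\frac{150d}{\gap}$, which gives the stated bound.
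\end{proof}

\subsection{Shifted-and-Inverted Power Method}\label{sec:results}

\begin{theorem}[Shifted-and-Inverted Power Method With SVRG]\label{thm:offline}
Let $\mS=\mA^\top\mA$, let $\lambda$ satisfy \eqref{eq:shift}, and let $\epsilon\in(0,1)$. Started from $x_0\sim\mathcal N(0,\mI)$ and using the SVRG solver, the shifted-and-inverted power method returns a unit vector $y$ in time
\[
O\left(\Big[\nnz(\mA)+\frac{d\sr(\mA)}{\gap^2}\Big]\cdot\Big[\log^2d+\log\frac1\epsilon\Big]\right).
\]
With probability $1-O(d^{-10})$, it satisfies $y^\top\mS y\ge(1-\epsilon)\lambda_1$ and $|v_1^\top y|\ge1-\epsilon$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:framework} with $p=d^{-10}$. Each call has cost \eqref{eq:cost}, and $V/\mu^2\le150^2\sr(\mA)/\gap^2$ by \eqref{eq:shift}. Forming the starting point and normalizing take $O(\nnz(\mA))$ time per step.
\end{proof}

Using the solver of Lemma~\ref{lem:accel} in the same proof gives the following.

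\begin{theorem}[Shifted-and-Inverted Power Method With Accelerated SVRG]\label{thm:accelerated}
If in addition $\nnz(\mA)\le d\sr(\mA)/\gap^2$, the guarantee of Theorem~\ref{thm:offline} is attained in time
\[
O\left(\frac{\nnz(\mA)^{3/4}(d\sr(\mA))^{1/4}}{\sqrt{\gap}}\cdot\log\frac d\gap\cdot\Big[\log^2d+\log\frac1\epsilon\Big]\right).
\]
\end{theorem}

\section{Online Eigenvector Computation}\label{sec:online}

With only samples available we cannot multiply by $\mB$ exactly. Section~\ref{sec:stream} adapts the solver to this restriction, and Section~\ref{sec:onlinemain} inserts it into \eqref{eq:step}. We again choose units in which $\mu=1$. Then \eqref{eq:shift} gives $100/\gap\le\lambda_1\le150/\gap$, and so $1\le V=O(\nvar(\dist)/\gap^2)$.

\subsection{Solving the Linear System}\label{sec:stream}

\begin{lemma}[Streaming SVRG Solver]\label{lem:stream}
Given a unit vector $b$ and $\delta\in(0,1)$, we can compute $z$ with $\E\nB{z-\mB^{-1}b}\le\delta$ using $O(V/\delta^2)$ samples, $O(d)$ time per sample and $O(d)$ space.
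\end{lemma}

\begin{proof}
Run an epoch \eqref{eq:svrg} from $z_0$, but in computing $\mB z_0$ replace $\mS z_0$ by $\widehat\mS z_0$, where $\widehat\mS$ is the mean of $N$ fresh copies of $\mX$. This product can be accumulated in $O(d)$ space. The result is an exact epoch for the right-hand side $b'=b+(\widehat\mS-\mS)z_0$. With $z^*=\mB^{-1}b$ we have
\[
\E\nB{\mB^{-1}b'-z^*}\le\E\nE{b'-b}\le\sqrt{V/N}\,\nE{z_0}\le\sqrt{V/N}\,\big(1+\nB{z_0-z^*}\big).
\]
Lemma~\ref{lem:svrg}, applied conditionally on $b'$, and the triangle inequality now give
\[
\E\nB{z_J-z^*}\le\tfrac1{\sqrt2}\nB{z_0-z^*}+2\sqrt{V/N}\,\big(1+\nB{z_0-z^*}\big).
\]
Chain such epochs from the zero vector, whose error is $\nB{z^*}\le1$, and take $N=\lceil10^4(16/9)^jV\rceil$ in epoch $j=0,1,\dots$. Since $\frac1{\sqrt2}+\frac4{100}\le\frac34$, induction shows that the expected error after $j$ epochs is at most $(3/4)^j$. Stop after $\lceil\log_{4/3}(1/\delta)\rceil$ epochs. Epoch $j$ uses at most $N+m=O((16/9)^jV)$ samples, for a total of $O(V/\delta^2)$.
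\end{proof}

\subsection{Online Shifted-and-Inverted Power Method}\label{sec:onlinemain}

The warm start in \cite[Theorem 25]{GHJ} has $\nB{\mP x_0}\le\frac1{\sqrt{10}}\nB{(\mI-\mP)x_0}$. We can drop the constant.

\begin{theorem}[Online Shifted-and-Inverted Power Method]\label{thm:online}
Let $\mS=\E_{a\sim\dist}[aa^\top]$, let $\lambda$ satisfy \eqref{eq:shift}, and let $0<\epsilon<\gap$. Suppose $x_0\ne0$ and $\nB{\mP x_0}\le\nB{(\mI-\mP)x_0}$. Started from $x_0$ and using the solver of Lemma~\ref{lem:stream}, the shifted-and-inverted power method returns a unit vector $y$ with $y^\top\mS y\ge(1-\epsilon)\lambda_1$ with probability at least $\frac9{10}$. It uses $O\big(\frac{\nvar(\dist)}{\gap\cdot\epsilon}\big)$ samples, $O(d)$ time per sample and $O(d)$ space.
\end{theorem}

\begin{proof}
Scale $x_0$ so that $|\alpha_0|=1$. Then $\nB{w_0}\le1$ and $\nE{x_0}\le\sqrt2$. Run $T=\lceil\log_4(16\,\gap/\epsilon)\rceil$ steps, with accuracy $\delta_t=2^{-t}/200$ in step $t$. This takes $O(4^TV)=O\big(\frac{\nvar(\dist)}{\gap\cdot\epsilon}\big)$ samples.

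We have $\E\nB{\xi_t}\le\delta_t\E\nE{x_t}$ and $\nE{x_{t+1}}\le\nE{x_t}+\nB{\xi_t}$. Hence $\E\nE{x_t}\le\sqrt2\prod_{j<t}(1+\delta_j)\le2$ and $\E\nB{\xi_t}\le2^{-t}/100$. By \eqref{eq:step}, $\E|\alpha_T-\alpha_0|\le\frac1{50}$ and, inductively, $\E\nB{w_t}\le2^{-t}$.

By Markov's inequality, with probability at least $1-\frac1{25}-\frac1{20}$ we have both $|\alpha_T|\ge\frac12$ and $\nB{w_T}\le20\cdot2^{-T}$. In that case \eqref{eq:error} gives
\[
\lambda_1-y_T^\top\mS y_T\le1600\cdot4^{-T}\le100\,\epsilon/\gap\le\epsilon\lambda_1 .\qedhere
\]
\end{proof}

\end{document}
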